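\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=3pt,topsep=5pt}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Conclusive Evidence and the Social Value of Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks when one source of private information is better than another for agents who also learn from their predecessors' actions. Sato and Shimizu introduced the corresponding version of Blackwell's order and left open a test stated in terms of the two experiments alone. We provide such a test. With two states, the comparison for late agents depends on two numbers: the probability $q$ that the first experiment is inconclusive, and the Chernoff coefficient $\chi$ of the second. Dominance holds if $q<\chi$ and fails if $q>\chi$. It also fails at equality if the second experiment is informative and never conclusive. For each individual agent, the worst equilibrium solves a concavification recursion. Outside the remaining boundary case, the comparison for all agents is therefore a finite, decidable test, which we solve in closed form for a canonical class. The required probability of conclusive evidence can be as small as the square, in order of magnitude, of what the known sufficient condition demands. We extend the long-run results to many states and to networks.
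\end{abstract}

\section{Introduction}\label{sec:intro}
People who choose a product or adopt a technology usually know something about the choices made before theirs. They combine this record with evidence of their own, and their decision then enters the record. A source of private information thus guides the person who consults it and also determines what her action reveals to those who follow. The theorem of \citet{Blackwell1953} ranks sources by the first effect. When is one source better than another once the second effect is counted too?

\citet{SS2026} make this question precise in the standard model of sequential social learning. They call an experiment $\pi$ \emph{more socially valuable} than an experiment $\rho$ if every agent does at least as well under $\pi$, in every decision problem and every pair of equilibria. Their characterization of this relation still ranges over all decision problems and equilibria, and they note that it is difficult to verify. In terms of the experiments themselves, they give a necessary condition and a sufficient one. If $\rho$ is informative, $\pi$ must sometimes reveal each state. Conversely, it is enough that a mixture of full and no information lies between the two in the Blackwell order. These conditions are far apart, and it has remained open which of the pairs between them can be ranked.

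We answer this question, beginning with agents who arrive late. The two experiments enter the comparison in different ways. For $\pi$, only conclusive signals count, because there are decision problems in which all other signals are lost in a herd. For $\rho$, every signal counts, because agents can use payoff-equivalent actions to pass their information on. With two states, let $q$ be the larger of the two state-contingent probabilities that $\pi$ is inconclusive, and let $\chi$ be the Chernoff coefficient of $\rho$. Late agents are guaranteed to prefer $\pi$ if $q<\chi$. If $q>\chi$, there is a single decision problem in which all of them can be strictly worse off.

Early agents can benefit from inconclusive signals, so their comparison requires more. We compute the largest equilibrium regret of each agent by a recursion on pairs of stakes. Each step is a persuasion problem, in which a hostile designer garbles one agent's signal subject to her taking an optimal action. This removes the quantifiers over decision problems and equilibria. Together with the result for late agents, it reduces the social order to finitely many inequalities, with an explicit bound on their number.

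For a canonical class of experiments the inequalities have a closed form. They show that the mixture condition can be very conservative. To dominate a binary signal that is correct with probability $50.5\%$, that condition requires conclusive evidence with probability $1\%$. We exhibit an experiment that dominates for every agent and is conclusive with probability $0.03\%$.

Finally, we allow more states, incomplete observation of the past, and continuous signals. With many states, a signal may establish an event without identifying the state. For decision problems with an essentially unique best action in each state, we obtain one long-run inequality for every event.

Section~\ref{sec:model} defines the comparisons. Section~\ref{sec:late} treats late agents, and Section~\ref{sec:all} treats all agents. Section~\ref{sec:ext} contains the extensions, and Section~\ref{sec:discussion} describes the cases we leave open. The appendices give the proofs.

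\subsection{Related literature}
The learning model is that of \citet{Banerjee1992}, \citet{BHW1992}, and \citet{SmithSorensen2000}. Much of the subsequent work asks whether agents learn the state, or how quickly they do so. \citet{KLLR2024} address the first question with many states, and \citet{HMT2018} and \citet{RV2019} address the second. We compare two sources, agent by agent, over all decision problems.

Our closest predecessor is \citet{SS2026}, from whom we take the order and two ideas. The first is to duplicate actions so that an equilibrium can reveal every signal. The second is their example of a herd that only a conclusive signal can break. They also give a sufficient condition for late agents based on the large-sample Blackwell order, and the sufficiency half of Proposition~\ref{prop:late} is in the same spirit. We add the matching converse, an explicit cutoff, the exact test for each agent, and the conditions for many states. Our upper bound on regret uses the imitation argument of \citet{BF2004} and \citet{ADLO2011}.

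Large-sample comparisons for a single decision maker are studied by \citet{MS2002}, \citet{Azrieli2014}, and \citet{MPST2021}. Those comparisons apply the same statistic to both experiments, whereas social learning leads to two different statistics. The exponential rate in Lemma~\ref{lem:overlap} is known: see \citet{Chernoff1952} for two states, and \citet{Torgersen1981} and \citet{MNW2024} for more. We include a short proof because we need an explicit constant. The recursion in Section~\ref{sec:all} uses the concavification method of \citet{AM1995} and \citet{KG2011}.

\section{Model and social comparisons}\label{sec:model}
The state $\omega$ belongs to a finite set $\Omega$ with at least two elements and has a full-support prior $\mu$. The experiment $\pi$ is a family of distributions $(\pi_\omega)_{\omega\in\Omega}$ on a finite signal set $S$. The experiment $\rho$ has a finite signal set $T$. Signals that never occur are deleted. We say that $\rho$ is \emph{informative} if its distributions are not all equal, and that it has \emph{full support} if every signal is possible in every state.

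A decision problem $D$ consists of a finite action set and a payoff $u(a,\omega)$. We work with the regret
\[
g(a,\omega)=\max_b u(b,\omega)-u(a,\omega).
\]
Agents $i=1,2,\dots$ act in order and face the same problem. Each observes all earlier actions and a private signal. Given the state, the signals are independent draws from one experiment.

In an equilibrium, each agent uses only actions that minimize her expected regret after every history and signal of positive probability. These are the Bayes--Nash equilibria, since her payoff does not depend on the actions of others. Optimal rules for the first $i$ agents can always be continued to an equilibrium. Let $L_i(D,\pi,\sigma)$ be agent $i$'s expected regret in equilibrium $\sigma$.

Write $\pi\succeq_i\rho$ if
\[
L_i(D,\pi,\sigma)\leq L_i(D,\rho,\sigma')
\]
for every $D$ and all equilibria $\sigma$ and $\sigma'$. Then $\pi$ is more socially valuable than $\rho$, written $\pi\succeq_S\rho$, if $\pi\succeq_i\rho$ for every $i$. We write $\pi\succeq_\infty\rho$ if $\pi\succeq_i\rho$ for all sufficiently large $i$.

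\subsection{The public-signal benchmark}
For $y\in\R_+^\Omega$, put $R_D(y)=\min_a\sum_\omega y_\omega g(a,\omega)$. For $t=(t_1,\dots,t_i)\in T^i$, write $\rho_\omega(t)=\prod_j\rho_\omega(t_j)$. An agent who sees the first $i$ signals of $\rho$ has regret
\begin{equation}\label{eq:benchmark}
B_i(D)=\sum_{t\in T^i}R_D\bigl((\mu_\omega\rho_\omega(t))_{\omega}\bigr).
\end{equation}
No equilibrium under $\rho$ does better. This bound is attained if each action has enough payoff-equivalent copies, because agents can then report their signals through their choice of copy.

\subsection{Two measures of an experiment}
A signal is \emph{conclusive} if it is possible in only one state. Let $q_\omega$ be the probability, in state $\omega$, that the signal of $\pi$ is not conclusive, and put
\begin{equation}\label{eq:q}
q=\max_\omega q_\omega.
\end{equation}
Let $T_0$ be the set of signals of $\rho$ that are possible in every state. The \emph{Chernoff coefficient} of $\rho$ is
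\begin{equation}\label{eq:chi}
\chi=\min_{\lambda\in\Delta(\Omega)}\ \sum_{t\in T_0}\prod_\omega\rho_\omega(t)^{\lambda_\omega},
\end{equation}
with $\chi=0$ if $T_0$ is empty. It is the exponential rate of decay of the overlap
\[
O_i=\sum_{t\in T^i}\min_\omega\rho_\omega(t).
\]
Throughout, $q$ refers to $\pi$, while $\chi$ and $O_i$ refer to $\rho$.

\section{Late agents}\label{sec:late}
An agent can always follow a conclusive signal and otherwise copy her predecessor. Equilibrium regret under $\pi$ therefore falls by a factor of at least $q$ from one agent to the next. Under $\rho$, regret cannot fall faster than the overlap. The following proposition shows that comparing these two bounds gives the exact answer.

When $T_0$ is nonempty, define
\[
\Gamma=\max_{t\in T_0}\max_{\omega,\nu}\log\frac{\rho_\omega(t)}{\rho_\nu(t)},
\qquad \kappa=\frac{(|\Omega|-1)\Gamma}{2}.
\]
For $0<q<\chi$ put
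\begin{equation}\label{eq:N}
N=\max\left\{1,\left\lceil\frac{\kappa^2}{\log^2(\chi/q)}\right\rceil\right\},
\end{equation}
and put $N=1$ if $q=0$.

\begin{proposition}\label{prop:late}
\leavevmode
\begin{enumerate}
\item If $q<\chi$, then $\pi\succeq_i\rho$ for every $i\geq N$.
\item Suppose every signal of $\pi$ is either conclusive or possible in all states, as is automatic with two states. Suppose also that $q>\chi$, or that $q=\chi$ and $\rho$ is informative with full support. Then there are one decision problem and one pair of equilibria in which every sufficiently late agent is strictly worse off under $\pi$.
\end{enumerate}
In particular, for $\pi$ as in part (ii) and any informative $\rho$ with full support,
\[
\pi\succeq_\infty\rho\quad\Longleftrightarrow\quad q<\chi.
\]
\end{proposition}

For the converse, take a state in which conclusive evidence is rarest. Consider a problem with a default action that is wrong only in that state, and make the alternatives costly enough that no inconclusive signal justifies a departure. The herd on the default survives $i$ agents in that state with probability $q^i$. In the same problem, agents who share the signals of $\rho$ have regret at most a constant times $O_i$.

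Thus the strength of the inconclusive signals of $\pi$ has no bearing on the long-run criterion. The cutoff in part (i) does not depend on the decision problem, and the decision problem in part (ii) does not depend on the agent. Under these hypotheses, it makes no difference whether the definition of $\succeq_\infty$ allows the cutoff to vary with the problem.

\section{Every agent}\label{sec:all}
We now take $\Omega=\{H,L\}$, the setting of \citet{SS2026}, and determine the comparison for each agent.

\subsection{The worst equilibrium}
Consider first a problem with a high action, optimal in $H$, and a low action, optimal in $L$. At any history, let $x_H$ be the joint probability of that history and state $H$, multiplied by the regret of the low action in $H$. Define $x_L$ symmetrically. We call $x=(x_H,x_L)$ the \emph{stakes}. At initial stakes $x$, the public-signal benchmark is
\begin{equation}\label{eq:Lambda}
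\Lambda_i(x)=\sum_{t\in T^i}\min\{x_H\rho_H(t),\,x_L\rho_L(t)\}.
\end{equation}

A \emph{message} is a vector $m\in[0,1]^S$, where $m_s$ is the probability of sending it after signal $s$. Observing it changes the stakes to
\[
x\circ m=\Bigl(x_H\sum_s m_s\pi_H(s),\ x_L\sum_s m_s\pi_L(s)\Bigr).
\]
The message is \emph{obedient at $x$} if $x_H\pi_H(s)-x_L\pi_L(s)$ is nonnegative for all $s$ with $m_s>0$, or nonpositive for all such $s$. In words, one action is optimal whenever the message is sent. Let $\mathcal M(x)$ be the set of finite families of obedient messages that sum to the all-ones vector. Define
\begin{equation}\label{eq:W}
W_0(x)=\min\{x_H,x_L\},\qquad
W_i(x)=\sup_{(m^j)\in\mathcal M(x)}\ \sum_j W_{i-1}(x\circ m^j).
\end{equation}
Each step concavifies the continuation regret over the messages compatible with an optimal action. At the first step all families give the same value,
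\begin{equation}\label{eq:W1}
W_1(x)=\sum_s\min\{x_H\pi_H(s),\,x_L\pi_L(s)\}.
\end{equation}

\begin{proposition}\label{prop:all}
Let there be two states.
\begin{enumerate}
\item For each agent $i$, $\pi\succeq_i\rho$ if and only if $W_i(x)\leq\Lambda_i(x)$ for all $x\in\R_+^2$.
\item Suppose that $q\neq\chi$, or that $\rho$ is informative with full support. Then $\pi\succeq_S\rho$ if and only if $q<\chi$ and $W_i\leq\Lambda_i$ for every $1\leq i<N$.
\item There is an algorithm that decides whether $\pi\succeq_S\rho$ for experiments with rational probabilities. It terminates whenever $q\neq\chi$, and whenever $\rho$ has full support.
\end{enumerate}
\end{proposition}

For $i=1$, part (i) is Blackwell's criterion. For later agents, it accounts for the coarsening of signals into actions. The reduction to two actions works because the regret function of any problem is a sum of regret functions of two-action problems. An optimal action in the original problem is an obedient message for each of these components. Conversely, any obedient family can be implemented by copies of the two actions.

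\subsection{A closed form}
Suppose $q>0$, and let $\ell_-$ and $\ell_+$ be the smallest and largest values of $\pi_H(s)/\pi_L(s)$ among inconclusive signals. These ratios determine the stakes at which a herd can begin with the first agent.

\begin{proposition}\label{prop:closed}
Let there be two states and let $q>0$. If $\pi\succeq_i\rho$, then
\begin{equation}\label{eq:closed}
q_H^{\,i}\leq\Lambda_i(1,\ell_+)
\qquad\text{and}\qquad
q_L^{\,i}\leq\Lambda_i(1/\ell_-,1).
\end{equation}
The converse holds if $\ell_-=\ell_+$. It also holds if $q_H=q_L$ and inconclusive signals have at most two distinct likelihood ratios.
\end{proposition}

To compare this with the mixture condition, consider the experiment that is uninformative with probability $r$ and otherwise reveals the state. Its one-agent regret is $r\min\{x_H,x_L\}$. This lies above $W_1$ exactly when $r\geq q$, and below $\Lambda_1$ exactly when $r\leq O_1$. The sufficient condition in \citet[Theorem~2]{SS2026} is therefore $q\leq O_1$.

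Now let $\rho$ be a binary signal that is correct with probability $(1+\tau)/2$, where $0<\tau<1$. Put $\theta=\log[(1+\tau)/(1-\tau)]$. Let $\pi$ reveal the state with probability $c<1$ and otherwise give a symmetric binary signal with likelihood ratios $\ell>1$ and $1/\ell$. The mixture condition requires $c\geq\tau$. Appendix~\ref{app:closed} shows that \eqref{eq:closed} holds for every $i$, so that $\pi\succeq_S\rho$, as soon as
\begin{equation}\label{eq:example}
-\log(1-c)\ \geq\ \tau\theta+\frac{\theta^2}{4\log\ell}.
\end{equation}
On the other hand, Proposition~\ref{prop:late} makes $c>1-\sqrt{1-\tau^2}$ necessary. For fixed $\ell$ and small $\tau$, the required probability of conclusive evidence is therefore of exact order $\tau^2$. For instance, $\tau=0.01$, $\ell=3$, and $c=0.0003$ satisfy \eqref{eq:example}.

Two variants show that neither ingredient of the general test can be dropped. First, no fixed number of agents suffices. If $c=0$ and $\ell=e^{n\theta}$, then $\pi\succeq_i\rho$ exactly for $i\leq n$. Second, the recursion cannot in general be replaced by \eqref{eq:closed}. Appendix~\ref{app:closed} gives an experiment that Blackwell dominates $\rho$ and satisfies \eqref{eq:closed} for every $i$, but can leave the second agent worse off.

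\section{Richer signals and observation structures}\label{sec:ext}
\subsection{Signals that rule out some states}
With three or more states, a signal can be decisive without being conclusive. Say that a signal \emph{establishes} an event $E\subset\Omega$ if it is impossible outside $E$. For a nonempty proper subset $E$, define
\[
q(E)=\max_{\omega\in E}\pi_\omega(\text{the signal does not establish }E),
\qquad
\chi(E)=\max_{\omega\in E,\ \nu\notin E}\chi_{\omega\nu}.
\]
Here $\chi_{\omega\nu}$ is the coefficient \eqref{eq:chi} of $\rho$ restricted to the two states $\omega$ and $\nu$. Call a decision problem \emph{regular} if, in each state, all optimal actions have the same payoff vector. This allows copies of actions and excludes only other exact ties.

\begin{proposition}\label{prop:events}
Let $\pi$ and $\rho$ be arbitrary finite experiments.
\begin{enumerate}
\item Suppose $q(E)<\chi(E)$ for every nonempty proper $E$. Then in each regular problem there is a cutoff beyond which all agents weakly prefer $\pi$, in all pairs of equilibria.
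\item Suppose $q(E)>\chi(E)$ for some such $E$. Then there are a regular problem and a pair of equilibria in which all sufficiently late agents strictly prefer $\rho$.
\end{enumerate}
\end{proposition}

Regularity matters here. With three states, let $\rho$ name one of the two false states, each with probability $1/2$. Then $\chi(E)=1/2$ for every $E$, but $\chi=0$. Let $\pi$ be uninformative with probability $r\in(0,1/2)$ and otherwise reveal the state. Late agents prefer $\pi$ in every regular problem. By Proposition~\ref{prop:late}(ii), they need not prefer it in a problem where the task is to name a false state.

\subsection{Networks and continuous signals}
The long-run criterion and the closed form require neither the observation of the whole history nor a finite signal set for $\pi$.

\begin{proposition}\label{prop:robust}
\leavevmode
\begin{enumerate}
\item Suppose each agent observes a fixed subset of earlier actions that includes her immediate predecessor's. Then Propositions~\ref{prop:late}(i) and~\ref{prop:closed} remain true. Under the hypotheses of Proposition~\ref{prop:late}(ii), $\pi\succeq_i\rho$ fails for all large $i$.
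\item Let there be two states and full observation, and let $\rho$ be finite. Let $\pi$ have an arbitrary measurable signal space, with likelihood ratio $\ell\in[0,\infty]$. Put $q_H=\pi_H(\ell<\infty)$ and $q_L=\pi_L(\ell>0)$. Then $\pi\succeq_\infty\rho$ if $q<\chi$, and not if $q>\chi$.
\end{enumerate}
\end{proposition}

By part (ii), unbounded beliefs are not enough. A Gaussian signal has $q=1$. However precise it is, it is not more socially valuable than any informative finite experiment.

\section{Discussion}\label{sec:discussion}
A source of information is guaranteed to be better for late agents when it supplies proof more quickly than its rival accumulates statistical evidence. For early agents, inconclusive signals matter as well, and the recursion \eqref{eq:W} measures how much of their value survives in the worst equilibrium. With two states these two findings give a finite test of the social order.

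Some cases remain. When $q=\chi$ and $\rho$ has conclusive signals, Proposition~\ref{prop:all}(i) is still exact, but we do not reduce it to finitely many agents in general. With more than two states we characterize only the long-run comparison, and we do so up to equality cases. If $\pi$ has inconclusive signals that rule out some states, that characterization covers only regular problems.

The order also asks for robustness to equilibrium selection, and our converse results use equilibria in which agents report the signals of $\rho$. \citet{SS2026} consider a weaker relation that allows a favorable selection under $\pi$. Our sufficient conditions carry over to it, but the necessary ones need not.

\appendix
\section{Preliminaries}
\subsection{The overlap}
\begin{lemma}\label{lem:overlap}
For all $i,j\geq1$, $O_{i+j}\geq O_iO_j$. If $T_0$ is empty, then $O_i=0$. Otherwise,
\[
\chi^ie^{-\kappa\sqrt i}\leq O_i\leq\chi^i.
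\]
If $\rho$ is informative with full support, then $O_i/\chi^i\to0$.
\end{lemma}

\begin{proof}
The minimum of a product of nonnegative factors is at least the product of their minima, which gives the first claim. Only sequences in $T_0^i$ contribute to $O_i$, which gives the second.

Now let $\lambda$ attain the minimum in \eqref{eq:chi}. For $t\in T_0$, define
\[
P(t)=\chi^{-1}\prod_\nu\rho_\nu(t)^{\lambda_\nu},\qquad
Y_\omega(t)=\sum_\nu\lambda_\nu\log\frac{\rho_\omega(t)}{\rho_\nu(t)}.
\]
Then $P$ is a probability distribution and $\rho_\omega(t)=\chi P(t)e^{Y_\omega(t)}$. Moreover, $\sum_\omega\lambda_\omega Y_\omega=0$ and $|Y_\omega|\leq(1-\lambda_\omega)\Gamma$. The derivative of the objective in \eqref{eq:chi} from $\lambda$ toward the vertex $\omega$ is $\chi\E_PY_\omega$. Minimality therefore gives $\E_PY_\omega\geq0$ for every $\omega$.

Draw $t_1,\dots,t_i$ independently from $P$ and put $U_\omega=\sum_jY_\omega(t_j)$. Then
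\[
O_i=\chi^i\,\E\exp\bigl(\min_\omega U_\omega\bigr).
\]
Since $\sum_\omega\lambda_\omega U_\omega=0$, the minimum is nonpositive. This proves the upper bound. Because $\E U_\omega\geq0$, its negative part satisfies
\[
\E U_\omega^-\leq\E(U_\omega-\E U_\omega)^-
=\tfrac12\E|U_\omega-\E U_\omega|
\leq\tfrac12(1-\lambda_\omega)\Gamma\sqrt i.
\]
Summing gives $\E\min_\omega U_\omega\geq-\kappa\sqrt i$, and Jensen's inequality gives the lower bound.

Finally, suppose $\rho$ is informative with full support. Placing weight $1/2$ on two states with different distributions shows that $\chi<1$. Whenever $\lambda_\omega>0$ we have $\E_PY_\omega=0$, since these nonnegative means have weighted sum zero. If such a $Y_\omega$ were constant, it would vanish, giving $\rho_\omega=\chi P$ and hence $\chi=1$. So it has positive variance, and $|U_\omega|\to\infty$ in probability by the central limit theorem. The identity $\sum_\nu\lambda_\nu U_\nu=0$ implies $\min_\nu U_\nu\leq-\lambda_\omega|U_\omega|$. Bounded convergence yields $O_i/\chi^i\to0$.
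\end{proof}

\subsection{Bounds on equilibrium regret}
\begin{lemma}\label{lem:bounds}
In every equilibrium under $\pi$, $L_1\leq qR_D(\mu)$ and $L_{i+1}\leq qL_i$. In every equilibrium under $\rho$, $L_i\geq B_i(D)\geq O_iR_D(\mu)$.
\end{lemma}

\begin{proof}
Under $\pi$, agent $i+1$ can take an optimal action for the revealed state after a conclusive signal, and otherwise copy agent $i$. Given the state, her signal is independent of agent $i$'s action $a_i$. This rule has regret
\[
\sum_\omega\mu_\omega q_\omega\E[g(a_i,\omega)\mid\omega]\leq qL_i,
\]
and her equilibrium rule does at least as well. Agent $1$ can use an action optimal at the prior in place of a predecessor's action.

Under $\rho$, agent $i$'s action is a function of the first $i$ signals and of randomization independent of the state. Hence $L_i\geq B_i(D)$. Since $R_D$ is nondecreasing and positively homogeneous, the term indexed by $t$ in \eqref{eq:benchmark} is at least $R_D(\mu)\min_\omega\rho_\omega(t)$.
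\end{proof}

The next observation is due to \citet{SS2026}.

\begin{lemma}\label{lem:copies}
Let $D^J$ be obtained from $D$ by taking $J\geq|T|$ copies of every action. Any equilibrium of $D$ under $\pi$ induces an equilibrium of $D^J$ with the same regrets. Under $\rho$, the problem $D^J$ has an equilibrium with $L_i=B_i(D)$ for all $i$.
\end{lemma}

\begin{proof}
Under $\pi$, let all agents use the first copy. Under $\rho$, let each agent take an optimal action and use the copy indexed by her signal. Every agent then knows all earlier signals.
\end{proof}

\section{Proof of Proposition~\ref{prop:late}}\label{app:late}
By Lemma~\ref{lem:bounds}, agent $i$'s regret is at most $q^iR_D(\mu)$ under $\pi$ and at least $O_iR_D(\mu)$ under $\rho$. Thus
\begin{equation}\label{eq:suff}
O_i\geq q^i\quad\Longrightarrow\quad\pi\succeq_i\rho.
\end{equation}
If $q<\chi$ and $i\geq N$, Lemma~\ref{lem:overlap} gives $O_i\geq\chi^ie^{-\kappa\sqrt i}\geq q^i$. This proves part (i).

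For part (ii), both hypotheses imply $q>0$ and, by Lemma~\ref{lem:overlap}, $O_i/q^i\to0$. Choose a state $\eta$ with $q_\eta=q$. Choose $M\geq1$ such that $M\mu_\nu\pi_\nu(s)\geq1$ whenever $\pi_\nu(s)>0$. Let $D$ have one action $a_\omega$ for each state, with
\[
g(a_\eta,\eta)=1,\qquad g(a_\nu,\nu)=M\quad(\nu\neq\eta),
\]
and all other regrets zero. Each state has an action with zero regret, so these regrets arise from the payoff $u=-g$.

Fix $\xi\neq\eta$. Under $\pi$, let an agent play $a_\xi$ if her predecessor did so or if her own signal is conclusive for $\eta$. Otherwise let her play $a_\eta$. We check that this is an equilibrium.

In the first case she knows that the state is $\eta$, so $a_\xi$ has zero regret. In the second case, all $n$ earlier agents have played $a_\eta$. The joint probability of this history and the state is $\mu_\eta q^n$ for $\eta$, and $\mu_\nu$ for each $\nu\neq\eta$. If her signal is conclusive for another state, $a_\eta$ has zero regret. Otherwise her signal $s$ is possible in all states, and
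\[
\mu_\eta q^n\pi_\eta(s)\leq1\leq M\mu_\nu\pi_\nu(s)\qquad(\nu\neq\eta).
\]
So $a_\eta$ is optimal.

In this equilibrium $L_i=\mu_\eta q^i$. On the other hand,
\[
B_i(D)=\sum_{t\in T^i}\min_\omega g(a_\omega,\omega)\mu_\omega\rho_\omega(t)\leq MO_i.
\]
Hence $B_i(D)<L_i$ for all large $i$. Lemma~\ref{lem:copies} provides the required problem and pair of equilibria. \qed

\section{Proof of Proposition~\ref{prop:all}}\label{app:all}
By induction, each $W_i$ is positively homogeneous and satisfies $0\leq W_i\leq W_0$. In particular, it is finite and vanishes on both axes.

\subsection{Decomposing a decision problem}
For any $D$, the function $p\mapsto R_D(p,1-p)$ is concave, piecewise linear, and zero at both endpoints. Let its kinks be $p_k\in(0,1)$, with slope decreases $d_k>0$. Put $\alpha_k=d_k(1-p_k)$ and $\beta_k=d_kp_k$. Then
\begin{equation}\label{eq:decomp}
R_D(y)=\sum_k\min\{\alpha_ky_H,\,\beta_ky_L\}.
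\end{equation}
Indeed, on the probability simplex the difference between the two sides has no kinks and vanishes at the endpoints. Homogeneity extends the identity to $\R_+^2$. With $x^k=(\alpha_k\mu_H,\beta_k\mu_L)$, it follows that
\begin{equation}\label{eq:decompB}
B_i(D)=\sum_k\Lambda_i(x^k).
\end{equation}

\subsection{The test for one agent}
Fix $D$ and an equilibrium under $\pi$. For a history $h$, let $y_\omega(h)$ be the joint probability of $h$ and $\omega$. Put $x^k(h)=(\alpha_ky_H(h),\beta_ky_L(h))$, and let $m^{h,a}_s$ be the probability that the next agent plays $a$ after signal $s$. Then
\[
x^k(ha)=x^k(h)\circ m^{h,a}.
\]

The beliefs at which $a$ is optimal form an interval on which $R_D$ is affine. That interval lies weakly on one side of each kink $p_k$. Hence $m^{h,a}$ is obedient at $x^k(h)$ for every $k$. Signals that have probability zero after $h$ satisfy both obedience inequalities. By \eqref{eq:W}, for every $n\geq1$,
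\[
\sum_aW_{n-1}(x^k(ha))\leq W_n(x^k(h)).
\]
Agent $i$ acts optimally, so \eqref{eq:W1}, \eqref{eq:decomp}, and repeated use of this inequality give
\[
L_i=\sum_k\sum_{|h|=i-1}W_1(x^k(h))\leq\sum_kW_i(x^k).
\]
If $W_i\leq\Lambda_i$, the last sum is at most $B_i(D)$ by \eqref{eq:decompB}. Lemma~\ref{lem:bounds} then gives $\pi\succeq_i\rho$.

Conversely, suppose $W_i(x)>\Lambda_i(x)$. Both coordinates of $x$ are positive. Choose nearly optimal families at the successive steps of \eqref{eq:W}. This gives a finite tree of depth $i$, with an obedient family at every internal node, such that the sum of $W_0$ over the stakes at its leaves exceeds $\Lambda_i(x)$.

Take the two-action problem in which the low action has regret $x_H/\mu_H$ in $H$ and the high action has regret $x_L/\mu_L$ in $L$. Give each action $J$ copies, where $J$ is at least $|T|$ and at least the size of every family in the tree. At each node, assign the messages to distinct copies of the actions that they make optimal. The first $i$ agents then play optimally, and we continue their rules to an equilibrium.

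At a leaf, agent $i$'s contribution to expected regret is the smaller stake, because her action is optimal after each signal leading to that leaf. Her total regret therefore exceeds $\Lambda_i(x)$. By Lemma~\ref{lem:copies}, the same problem has an equilibrium under $\rho$ with regret $\Lambda_i(x)$. This proves part (i).

Part (ii) follows from part (i) and Proposition~\ref{prop:late}.

\subsection{The algorithm}
Families of at most $|S|+1$ messages suffice in \eqref{eq:W}. To see this, take any family and consider the vectors
\[
\bigl(m^j,\,W_{i-1}(x\circ m^j)\bigr)\in\R^{|S|+1}.
\]
By Carath\'eodory's theorem for cones, their sum is a nonnegative combination of at most $|S|+1$ of them. The correspondingly rescaled messages are obedient and sum to the all-ones vector. By homogeneity, they have the same total value.

For rational experiments, the graph of $W_i$ is therefore defined, by induction, by a first-order formula over the real numbers with rational coefficients. The same holds for $\Lambda_i$. The first-order theory of the real numbers is decidable \citep{Tarski1951}, so one can decide whether $W_i\leq\Lambda_i$.

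Proceed in rounds $n=1,2,\dots$. In round $n$, answer ``no'' if $W_n\leq\Lambda_n$ fails. Otherwise, answer ``yes'' if the rational inequalities $O_i\geq q^i$ hold for all $n\leq i<2n$. If neither happens, go to the next round.

A negative answer is correct by part (i). For a positive answer, agents up to $n$ have been checked. Every $i\geq n$ is a sum of integers in $[n,2n)$, so Lemma~\ref{lem:overlap} gives $O_i\geq q^i$, and \eqref{eq:suff} applies.

If $q<\chi$, the procedure stops by round $N$. If $q>\chi$, or if $q=\chi$ and $\rho$ is informative with full support, it stops by Proposition~\ref{prop:late}(ii). If $\rho$ is uninformative, then $O_i=1$ and it stops in the first round. \qed

\section{Proof of Proposition~\ref{prop:closed} and the examples}\label{app:closed}
\subsection{The closed form}
Take the two-action problem with initial stakes $(1,\ell_+)$. Let an agent play high if her predecessor did so or if her own signal is conclusive for $H$. Otherwise let her play low.

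After $n$ low actions the stakes are $(q_H^n,\ell_+)$. Every signal that is not conclusive for $H$ satisfies $q_H^n\pi_H(s)\leq\ell_+\pi_L(s)$, so low is optimal after it. High is played only when the state is known to be $H$. This is therefore an equilibrium, with $L_i=q_H^i$. By Lemma~\ref{lem:copies}, $\pi\succeq_i\rho$ implies the first inequality in \eqref{eq:closed}. The second is symmetric.

For the converse, we first show that \eqref{eq:closed} implies
\begin{equation}\label{eq:envelope}
q^{i-1}W_1\leq\Lambda_i.
\end{equation}
In both cases of the proposition, the kinks of $W_1$ lie only on the rays through $(1,\ell_+)$ and $(1/\ell_-,1)$. Its values at these points are $q_H$ and $q_L$. If $q_H=q_L$, then \eqref{eq:closed} is exactly \eqref{eq:envelope} at the two points. If $\ell_-=\ell_+$, the rays coincide, and \eqref{eq:envelope} holds on that ray by the inequality in \eqref{eq:closed} for a state attaining $q$.

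Both sides of \eqref{eq:envelope} vanish on the axes. Between consecutive rays, the left side is linear and the right side is concave and homogeneous. Thus \eqref{eq:envelope} holds everywhere.

For any $D$, Lemma~\ref{lem:bounds}, \eqref{eq:decomp}, and \eqref{eq:decompB} now give
\[
L_i\leq q^{i-1}L_1=q^{i-1}\sum_kW_1(x^k)\leq\sum_k\Lambda_i(x^k)=B_i(D).
\]
Hence $\pi\succeq_i\rho$. \qed

\subsection{The binary examples}
Let $Z_i$ be the log likelihood ratio of $i$ signals of the binary experiment $\rho$. In state $H$, it has mean $i\tau\theta$ and variance at most $i\theta^2$. Put $b=\log\ell$. By symmetry, \eqref{eq:closed} reduces to
\begin{equation}\label{eq:binary}
(1-c)^i\leq\Lambda_i(1,\ell)=\E_H\exp\bigl(-(Z_i-b)^+\bigr).
\end{equation}
The inequality $(v-b)^+\leq v^2/(4b)$ gives
\[
\E_H(Z_i-b)^+\leq i\tau\theta+\frac{i\theta^2}{4b}.
\]
By Jensen's inequality, \eqref{eq:example} implies \eqref{eq:binary} for all $i$. For $\tau=0.01$ and $\ell=3$, the right side of \eqref{eq:example} is less than $0.000292$.

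If $c=0$ and $b=n\theta$, then \eqref{eq:binary} holds exactly when $Z_i\leq n\theta$ almost surely. This is equivalent to $i\leq n$.

For the last example, keep $\tau=0.01$. Let $\pi$ select one of three components, independently of the state, and tell the agent which it selected. With probability $0.0003$ it reveals the state. With probability $0.0003$ it gives a symmetric binary signal with likelihood ratios $3$ and $1/3$. With probability $0.9994$ it gives a signal of $\rho$.

Every component Blackwell dominates $\rho$, so $\pi$ does too. The values of $q_H$, $q_L$, $\ell_-$, and $\ell_+$ are those of the first example, so \eqref{eq:closed} holds for all $i$. Now take initial stakes $(1,e^\theta)$ and break ties toward low. The first agent plays low after either signal from the third component. Her low action cannot raise the odds of $H$, so after observing it the second agent does the same. The second agent's regret is therefore at least $0.9994^2>0.998$, whereas
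\[
\Lambda_2(1,e^\theta)=1-0.505^2\left(1-\frac{0.99}{1.01}\right)<0.995.
\]
By Lemma~\ref{lem:copies}, $\pi\succeq_2\rho$ fails.

\section{Proof of Proposition~\ref{prop:events}}
For part (i), group the states into classes according to the payoff vector of their optimal actions. If there is only one class, every equilibrium regret is zero. Otherwise, let $E$ be a class with the largest value of $q(E)$.

Under $\pi$, an agent can take an action optimal for a class whenever her signal establishes that class, and otherwise copy her predecessor. As in Lemma~\ref{lem:bounds}, this gives $L_i\leq q(E)^iR_D(\mu)$ in every equilibrium.

Choose $\omega\in E$ and $\nu\notin E$ with $\chi_{\omega\nu}=\chi(E)$. These states have no common optimal action, so
\[
\gamma=\min_a\,[g(a,\omega)+g(a,\nu)]>0
\qquad\text{and}\qquad
R_D(y)\geq\gamma\min\{y_\omega,y_\nu\}.
\]
Applying Lemma~\ref{lem:overlap} to these two states gives a finite $\kappa'$ such that
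\[
B_i(D)\geq\gamma\min\{\mu_\omega,\mu_\nu\}\,\chi(E)^ie^{-\kappa'\sqrt i}.
\]
Since $q(E)<\chi(E)$, this exceeds $q(E)^iR_D(\mu)$ for all large $i$.

For part (ii), take $M$ as in Appendix~\ref{app:late}. Let action $a_0$ have regret one on $E$ and zero elsewhere. Let $a_1$ have regret $M$ outside $E$ and zero on $E$. This problem is regular and remains so when its actions are copied.

Under $\pi$, let an agent play $a_1$ if her predecessor did so or if her signal establishes $E$. Otherwise let her play $a_0$. Whenever $a_1$ is played, the agent knows that $E$ has occurred. A history consisting only of $a_0$ has probability one in each state outside $E$. After such a history, a signal $s$ that does not establish $E$ has $\pi_\nu(s)>0$ for some $\nu\notin E$. The unnormalized regret of $a_1$ is then at least $M\mu_\nu\pi_\nu(s)\geq1$, while that of $a_0$ is at most one.

The profile is thus an equilibrium, with $L_i\geq q(E)^i\min_\omega\mu_\omega$. The minimum of two sums of nonnegative numbers is at most the sum of the pairwise minima. Lemma~\ref{lem:overlap} therefore gives
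\[
B_i(D)\leq M\sum_{\omega\in E,\ \nu\notin E}\ \sum_{t\in T^i}\min\{\rho_\omega(t),\rho_\nu(t)\}
\leq M|\Omega|^2\chi(E)^i.
\]
Since $q(E)>\chi(E)$, Lemma~\ref{lem:copies} completes the proof. \qed

\section{Proof of Proposition~\ref{prop:robust}}
For part (i), the proof of Lemma~\ref{lem:bounds} uses only the immediate predecessor's action. The sufficiency arguments for Propositions~\ref{prop:late} and~\ref{prop:closed} are therefore unchanged.

The herding rules in Appendices~\ref{app:late} and~\ref{app:closed} also depend only on that action and the agent's own signal. If the predecessor is in the herd, all earlier agents are too. If she is not, the state is known. Posteriors are thus the same as under full observation, and these rules remain equilibria.

Finally, fix $i$ and give every action $|T|^i$ copies. Under $\rho$, each of the first $i$ agents can use her choice of copy to report all signals received so far to her successor. Agent $i$ then attains $B_i(D)$. This replaces Lemma~\ref{lem:copies} in both necessity arguments.

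For part (ii), Lemma~\ref{lem:bounds} does not require $S$ to be finite, so $q<\chi$ is sufficient. Suppose instead that $q>\chi$, and assume by symmetry that $q_H>\chi$. Put $F_\omega(r)=\pi_\omega(\ell\leq r)$, and choose a finite $r_0\geq1$ with $F_H(r_0)>\chi$. For $r\geq1$, we have $\pi_H(\ell>r)\geq\pi_L(\ell>r)$, so $F_L(r)\geq F_H(r)$.

Take the two-action problem with initial stakes $(1,r_0)$, and break ties toward low. Let $(x_n,r_nx_n)$ be the stakes after $n$ low actions. The next agent plays low exactly when $\ell\leq r_n$. Hence
\[
x_{n+1}=x_nF_H(r_n),\qquad r_{n+1}=r_n\frac{F_L(r_n)}{F_H(r_n)}\geq r_n.
\]
Agent $i$'s regret is at least $x_i\geq F_H(r_0)^i$. The benchmark is $\Lambda_i(1,r_0)\leq r_0O_i\leq r_0\chi^i$, which is smaller for all large $i$. Lemma~\ref{lem:copies} shows that $\pi\succeq_\infty\rho$ fails. \qed

\end{document}
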